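# A short stationary proof of the decay rate of the magnetic heat semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cazacu and Krejčiřík determined the polynomial decay rate of the heat semigroup with a compactly supported magnetic field and the critical Hardy potential. We give a short, self-contained proof that treats all dimensions and all fluxes at once. The upper bound comes from a first-order differential inequality for spherical means. The lower bound comes from one explicit function inserted into the resolvent. A small addition gives the exact order of decay, which is $t^{-1/2}/\log t$ for every nonzero field in dimension $d\ge3$.

## 1. The theorem

Let $d\ge2$. Let $B$ be a smooth, closed, compactly supported real 2-form on $\mathbb R^d$, and let $A$ be a smooth real 1-form with $\mathrm dA=B$. Let $H$ be the self-adjoint operator in $L^2(\mathbb R^d)$ associated with the closure of the nonnegative form

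$$
q[\psi]=\int_{\mathbb R^d}\Big(|(\nabla-iA)\psi|^2-\frac{(d-2)^2}{4|x|^2}|\psi|^2\Big)\,dx,\qquad \psi\in C_0^\infty(\mathbb R^d).
$$

With $w(x)=e^{|x|^2/4}$, put

$$
N(t)=\|e^{-tH}\|_{L^2(w\,dx)\to L^2(dx)},\qquad 
\gamma_B=\sup\Big\{\gamma:\ \sup_{t\ge0}\,(1+t)^\gamma N(t)<\infty\Big\}.
$$

Define $\beta\in[0,\frac12]$ by

$$
\beta=\operatorname{dist}(\Phi,\mathbb Z),\quad \Phi=\frac1{2\pi}\int_{\mathbb R^2}B\qquad(d=2),\qquad\qquad \beta=0\qquad(d\ge3).
$$

Let $\nu_B(\infty)$ be the lowest eigenvalue of the magnetic Laplacian on the sphere at infinity. Its definition is recalled in Section 2.

**Theorem 1** ([CK, Theorems 1.2 and 1.3]). *We have*

$$
\gamma_B=\frac{1+\beta}2=\frac{1+\sqrt{\nu_B(\infty)}}2 .
$$

### Previous work

For $B=0$ one has $N(t)\asymp t^{-1/2}$ as $t\to\infty$; see Vázquez and Zuazua [VZ] and [CK]. For radial fields in the plane, Kovařík [Ko1] proved $N(t)\le Ct^{-(1+\beta)/2}$ using partial waves and heat kernel bounds. Krejčiřík [Kr] proved $\gamma_B\ge(1+\beta)/2$ for general planar fields. Cazacu and Krejčiřík [CK] obtained Theorem 1.

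The method of [Kr, CK] passes to self-similar variables and solves the resulting non-autonomous equation in weighted spaces. It then uses magnetic Hardy inequalities and compactness to prove resolvent convergence of singularly scaled operators, and computes the spectrum of the limit. I know of no other treatment covering all dimensions.

In the plane, another route is provided by Kovařík's low-energy resolvent expansions [Ko2], which rest on an explicit model resolvent and Fredholm perturbation theory. Logarithmic corrections for integer flux in the plane appear in [Ko1, Ko2].

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. It uses no self-similar variables, magnetic Hardy inequality, heat kernel estimate, convergence of operators or resolvent expansion. The semigroup enters only through three consequences of the spectral theorem:

$$
\|e^{-tH}\|\le1,\qquad \|He^{-tH}\|\le \frac1t,\qquad (H+k^2)^{-1}=\int_0^\infty e^{-k^2t}e^{-tH}\,dt. \tag{1}
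$$

The proof also shows that the supremum defining $\gamma_B$ is attained.

Section 4 replaces a step that is incomplete in the arXiv version of [CK]. There, $\gamma_B\le(1+\beta)/2$ is deduced by identifying the solution, outside a ball, with an explicit solution of the limiting equation. The two equations agree in that region, but this does not make the solutions agree, since their values on its boundary are not matched.

Section 5, which is not needed for Theorem 1, proves the following refinement.

**Theorem 2.** *Suppose $B\ne0$. For $t\ge2$,*

$$
N(t)\asymp\rho(t):=\begin{cases}t^{-(1+\beta)/2},&\beta>0,\\[2pt] t^{-1/2}/\log t,&\beta=0.\end{cases}
$$

For $d\ge3$ this is, to my knowledge, new. It confirms the expectation in [CK, Section 6] that every nonzero field improves the decay.

Throughout, $c$ and $C$ are positive constants that may depend on $d$ and $B$, and $\asymp$ means that the ratio lies between two such constants.

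## 2. Polar coordinates

This section is the standard reduction; compare [LW, W, CK]. Write $x=r\sigma$ with $\sigma\in S=S^{d-1}$. A prime denotes $\partial_r$. Fix $R>0$ with $\operatorname{supp}B\subset\{|x|<R\}$.

**The gauge.** Subtract from $A$ the differential of the smooth function $\int_0^1x\cdot A(sx)\,ds$. This conjugates $H$ by a function of modulus one, so it does not change $N(t)$. It achieves the Poincaré gauge $x\cdot A(x)=0$. In polar coordinates $A$ is then a family $a_r$ of 1-forms on $S$, and

$$
B=\mathrm dr\wedge a_r'+\mathrm d_Sa_r .
$$

Hence, for $r\ge R$, the form $a_r=a$ is closed and independent of $r$. By definition, $\nu_B(\infty)$ is the lowest eigenvalue of $(\mathrm d_S-ia)^*(\mathrm d_S-ia)$ in $L^2(S)$.

If $d\ge3$, then $S$ is simply connected. So $a=\mathrm d_Sf$ for some $f$, and $e^{if}$ is an eigenfunction with eigenvalue $0$. If $d=2$, Stokes' theorem gives $a=\Phi\,\mathrm d\theta+\mathrm d_Sf$. The functions $e^{if+in\theta}$, $n\in\mathbb Z$, then form an eigenbasis with eigenvalues $(n-\Phi)^2$. In both cases

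$$
\nu_B(\infty)=\beta^2. \tag{2}
$$

Let $\varphi$ be a corresponding smooth normalized eigenfunction.

**The form.** Put $p=(d-2)/2$. The map $\psi\mapsto g=r^p\psi(r\sigma)$ is unitary onto $L^2((0,\infty)\times S,\ r\,dr\,d\sigma)$. From now on we work in this space, keeping the names $H$ and $q$. Write $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle_r$ for its norm and inner product restricted to $(0,r)\times S$. Define

$$
I(r)=\int_S|g(r,\sigma)|^2d\sigma,\qquad 
E(r)=\int_0^r\!\!\int_S\Big(|g'|^2+\frac{|(\mathrm d_S-ia_s)g|^2}{s^2}\Big)d\sigma\,s\,ds .
$$

For $\psi\in C_0^\infty(\mathbb R^d)$,

$$
r^{d-1}\big(|\psi'|^2-p^2r^{-2}|\psi|^2\big)=r|g'|^2-p\,(|g|^2)' .
$$

The last term integrates to zero in $r$, because either $p=0$ or $g(0,\cdot)=0$. Thus $q[g]=E(\infty)$. By closure, every $g$ in the form domain lies in $H^1_{\rm loc}((0,\infty)\times S)$ and satisfies the same identity. In particular, $I$ is locally absolutely continuous on $(0,\infty)$, with $I'=2\operatorname{Re}\int_S\bar gg'\,d\sigma$.

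**Green's formula.** For $g\in D(H)$ and almost every $r$,

$$
\tfrac12\,rI'(r)=E(r)-\operatorname{Re}\langle g,Hg\rangle_r . \tag{3}
$$

To check that the origin contributes no term, take any real $\eta\in C_0^\infty(0,\infty)$ and set $\zeta(r)=\int_r^\infty\eta$. Multiplication by $\zeta(|x|)$ preserves $C_0^\infty(\mathbb R^d)$ and is bounded in the form norm, so $\zeta g$ is in the form domain. By Fubini's theorem, the real part of $\langle\zeta g,Hg\rangle=q(\zeta g,g)$ reads

$$
\int_0^\infty\eta\,\operatorname{Re}\langle g,Hg\rangle_r\,dr=\int_0^\infty\eta\,\big(E-\tfrac12rI'\big)\,dr .
$$

Since $\eta$ is arbitrary, (3) follows.

## 3. The upper bound on $N(t)$

We compare $\sqrt I$ with the nondecreasing function

$$
h(r)=\cosh\big(\beta\log_+(r/R)\big),\qquad \log_+=\max(\log,0).
$$

Kovařík [Ko1] uses this function for a ground-state transform of the partial waves of a radial field. Relating $I$ to $E$ through (3) is the starting point of Almgren's frequency method; see [GL].

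**Lemma 3.** *For $g\in D(H)$ and $L>0$, the function $m=\sqrt I/h$ satisfies*

$$
\sup_{0<r\le L}m(r)\le m(L)+2\|Hg\|\int_0^L\frac{dr}{h(r)} .
$$

*Proof.* The function $b=rh'/h=\beta\tanh(\beta\log_+(r/R))$ vanishes on $(0,R]$. For $r>R$ it satisfies $rb'+b^2=\beta^2$. There, the inequality $2b|g||g'|\le r|g'|^2+b^2|g|^2/r$ and (2) give

$$
(bI)'\le r\int_S|g'|^2d\sigma+\frac{\beta^2}{r}I\le E' . \tag{4}
$$

Integrating from $R$, we get

$$
bI\le E\qquad\text{on }(0,\infty). \tag{5}
$$

Since $\frac12rh^2(m^2)'=\frac12rI'-bI$, formulas (3) and (5) yield

$$
(m^2)'\ge-\frac{2\|Hg\|\,\|g\|_r}{r\,h(r)^2}\qquad\text{almost everywhere.} \tag{6}
$$

Let $M=\sup_{(0,L]}m$. We first check that $M$ is finite. Integrating (6) with $\|g\|_r\le\|g\|$ gives $I(r)=O(\log\frac1r)$ as $r\to0$. Hence $\|g\|_r=O(\sqrt r)$. The right side of (6) is therefore integrable at $0$, so $m$ is bounded there.

Since $h$ is nondecreasing, $\|g\|_r\le Mrh(r)$ for $r\le L$. Insert this into (6), integrate from $r$ to $L$, and take the supremum over $r$:

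$$
M^2\le m(L)^2+2M\|Hg\|\int_0^L\frac{dr}{h(r)} .
$$

As $m(L)^2\le M\,m(L)$, the lemma follows. ∎

By taking adjoints,

$$
N(t)=\|e^{-tH}w^{-1/2}\|=\|w^{-1/2}e^{-tH}\|.
$$

In particular, $N$ is nonincreasing and $N\le1$.

Let $t\ge1$ and $g=e^{-tH}f$ with $\|f\|\le1$. By (1), $\int_0^\infty I\,r\,dr\le1$ and $\|Hg\|\le1/t$. The first bound provides an $L\in[\sqrt t,2\sqrt t]$ with $I(L)\le1/t$. For this $L$,

$$
m(L)\le\frac1{\sqrt t\,h(L)}\le\frac{L}{t\,h(L)}\le\frac1t\int_0^L\frac{dr}h .
$$

Lemma 3 therefore gives

$$
\sqrt{I(r)}\le\frac{3h(r)}t\int_0^{2\sqrt t}\frac{ds}{h(s)}\qquad(0<r\le\sqrt t).
$$

Now $\int_0^\infty h^2e^{-r^2/4}\,r\,dr<\infty$, and $w^{-1/2}\le e^{-t/8}$ for $r\ge\sqrt t$. Splitting $\|w^{-1/2}g\|$ at $r=\sqrt t$, we obtain

$$
N(t)\le\frac Ct\int_0^{2\sqrt t}\frac{dr}{h(r)}+e^{-t/8}. \tag{7}
$$

Finally, $h(r)\ge\frac12(r/R)^\beta$ and $\beta<1$. Together with $N\le 1$, this gives

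$$
N(t)\le C(1+t)^{-(1+\beta)/2}\qquad(t\ge0). \tag{8}
$$

## 4. The lower bound on $N(t)$

We cut off a solution of the exterior equation, a familiar device in scattering theory. Put $\ell(z)=z^{-\beta}$ if $\beta>0$, and $\ell(z)=\log(2/z)$ if $\beta=0$. We need three standard facts about the modified Bessel function $K=K_\beta$ [DLMF, §§10.25, 10.29, 10.30]:

* It is a nonzero solution of $K''+K'/z=(1+\beta^2/z^2)K$ on $(0,\infty)$.
* $K$ and $K'$ decay exponentially at infinity.
* $|K(z)|+|zK'(z)|\le C\ell(z)$ for $0<z\le1$.

Fix a smooth $\chi$ with $\chi=0$ on $(0,R]$ and $\chi=1$ on $[2R,\infty)$. For $0<k<\min(1,\frac1{2R})$ set

$$
g_k=\chi(r)K(kr)\varphi(\sigma).
$$

On smooth compactly supported functions $u(r)\varphi(\sigma)$ that vanish for $r\le R$, the operator $H$ acts as $-\partial_r^2-r^{-1}\partial_r+\beta^2r^{-2}$. Cutting off at infinity and using that $H$ is closed, we find that $g_k\in D(H)$ and

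$$
F_k:=(H+k^2)g_k=-\big[(\chi''+\chi'/r)K(kr)+2\chi'\,kK'(kr)\big]\varphi .
$$

Thus $F_k$ is supported in the fixed shell $R\le r\le2R$, while $g_k$ spreads over distances of order $1/k$. Precisely,

$$
\|w^{1/2}F_k\|\le C\ell(k),\qquad \|g_k\|^2\ge k^{-2}\int_1^\infty K(z)^2z\,dz .
$$

By (1), $g_k=\int_0^\infty e^{-k^2t}e^{-tH}F_k\,dt$. Taking norms gives

$$
\int_0^\infty e^{-k^2t}N(t)\,dt\ge\frac c{k\,\ell(k)} . \tag{9}
$$

Suppose that $\gamma_B>(1+\beta)/2$. Then $N(t)\le Ct^{-\gamma}$ for some $\gamma$ with $(1+\beta)/2<\gamma<1$. The left side of (9) is then at most $Ck^{2\gamma-2}$, so $k^{2\gamma-1}\ell(k)\ge c$. This is false as $k\to0$, because $2\gamma-1>\beta$.

Hence $\gamma_B\le(1+\beta)/2$. Together with (8) and (2), this proves Theorem 1. ∎

## 5. Complements

The results of this section need one further standard fact, in the spirit of [W]. Its proof does not use the compact support of $B$.

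**Lemma 4.** *If $B\not\equiv0$ in $\{|x|<R\}$, there is $\kappa>0$ such that $E(R)\ge\kappa I(R)$ for every $g$ in the form domain.*

*Proof.* Choose $\varepsilon>0$ so that $B\not\equiv0$ on $\Omega=\{\varepsilon<|x|<R\}$. Regard $g$ as a function of $x=r\sigma$. Then

$$
E(R)\ge R^{2-d}\int_\Omega|(\nabla-iA)g|^2dx .
$$

By the trace theorem, it suffices to prove $\|g\|_{H^1(\Omega)}\le C\|(\nabla-iA)g\|_{L^2(\Omega)}$.

If this fails, there are unit vectors $g_n\in H^1(\Omega)$ with $(\nabla-iA)g_n\to0$ in $L^2$. By Rellich's theorem a subsequence converges in $L^2$, and hence in $H^1$, to some $g\ne0$ with $\mathrm dg=igA$. This equation shows that $g$ is smooth and that $\mathrm d|g|^2=0$. As $\Omega$ is connected, $g$ has no zeros. But $0=\mathrm d(\mathrm dg)=igB$, a contradiction. ∎

### Proof of Theorem 2

*Upper bound.* For $\beta>0$ this is (8). For $\beta=0$, repeat Section 3 with

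$$
h(r)=1+\kappa\log_+(r/R).
$$

For $r>R$ the function $b=rh'/h=\kappa/h$ satisfies $rb'+b^2=0$, so (4) holds. Lemma 4 gives $b(R+)I(R)\le E(R)$, so (5) holds for $r\neq R$.

The passage from (5) to (7) used only that $h$ is locally Lipschitz, nondecreasing, equal to $1$ on $(0,R]$, and of at most polynomial growth. So (7) holds with the new $h$. Since $\int_0^{2\sqrt t}dr/h\le C\sqrt t/\log t$ for $t\geq 2$, we get $N\le C\rho$.

*Lower bound.* The upper bound gives $\int_0^tN\le Ct\rho(t)$ for $t\ge2$. Apply (9) with $k=T^{-1/2}$, where $T$ is large. Since $N$ is nonincreasing,

$$
c\,T\rho(T)\le\int_0^\infty e^{-s/T}N(s)\,ds\le Ct\rho(t)+TN(t).
$$

Take $T=\Lambda t$ with $t\ge\Lambda$ and $\Lambda$ large. Since $\beta\le\frac12$ and $\log T\le2\log t$, we have $T\rho(T)\ge\frac12\Lambda^{1/4}\,t\rho(t)$. Therefore

$$
\Lambda N(t)\ge\big(\tfrac c2\Lambda^{1/4}-C\big)\rho(t),
$$

with $c$ and $C$ independent of $\Lambda$. Fix $\Lambda$ so that the bracket is positive. This gives the lower bound for $t\ge\Lambda$, and monotonicity of $N$ extends it to $2\le t\le\Lambda$. ∎

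### The magnetic Hardy inequality

We have not needed the Hardy inequality [CK, Theorem 1.1], but it follows quickly from Lemma 4. It states that for every smooth closed $B\ne0$, with no support assumption,

$$
q[\psi]\ge c\int_{\mathbb R^d} W(|x|)\,|\psi|^2dx\quad\text{for }\psi\in C_0^\infty(\mathbb R^d),\qquad W(r)=\frac1{1+r^2\log^2r}.
$$

The Poincaré gauge and the identity $q[g]=E(\infty)$ do not require compact support. Choose $R$ as in Lemma 4. Then

$$
\int_0^\infty W\,r\,dr<\infty,\qquad W(r)\le \frac C{r^2\log^2(r/R)}.
$$

Write $g=g(R,\cdot)+v$. For each $\sigma$, the function $v$ vanishes at $s=0$ in the variable $s=\log(r/R)$. The classical one-dimensional Hardy inequality $\int_{\mathbb R}|v|^2s^{-2}ds\le4\int_{\mathbb R}|\partial_sv|^2ds$ and Lemma 4 then give

$$
\int_0^\infty WI\,r\,dr\le C\,I(R)+C\,\|g'\|^2\le C\,q[g]. \qquad ∎
$$

## References

[CK] C. Cazacu and D. Krejčiřík, *The Hardy inequality and the heat equation with magnetic field in any dimension*, Comm. Partial Differential Equations 41 (2016), 1056–1088; arXiv:1409.6433.

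[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[GL] N. Garofalo and F.-H. Lin, *Monotonicity properties of variational integrals, $A_p$ weights and unique continuation*, Indiana Univ. Math. J. 35 (1986), 245–268.

[Ko1] H. Kovařík, *Large time behavior of the heat kernel of two-dimensional magnetic Schrödinger operators*, arXiv:1007.1851.

[Ko2] H. Kovařík, *Resolvent expansion and time decay of the wave functions for two-dimensional magnetic Schrödinger operators*, Comm. Math. Phys. 337 (2015), 681–726; arXiv:1402.4379.

[Kr] D. Krejčiřík, *The improved decay rate for the heat semigroup with local magnetic field in the plane*, Calc. Var. Partial Differential Equations 47 (2013), 207–226; arXiv:1101.1806.

[LW] A. Laptev and T. Weidl, *Hardy inequalities for magnetic Dirichlet forms*, Oper. Theory Adv. Appl. 108 (1999), 299–305.

[VZ] J. L. Vázquez and E. Zuazua, *The Hardy inequality and the asymptotic behaviour of the heat equation with an inverse-square potential*, J. Funct. Anal. 173 (2000), 103–153.

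[W] T. Weidl, *A remark on Hardy type inequalities for critical Schrödinger operators with magnetic fields*, Oper. Theory Adv. Appl. 110 (1999), 345–352.
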